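\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,booktabs}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rd}{R^{\mathrm{d}}}
\newcommand{\Ro}{R^{\mathrm{o}}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Tight Reward Gaps for Posted Prices in\\Dynamic Matching with Abandonment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-run reward from pairing agents who arrive according to Poisson processes and leave without notice when their patience runs out. The reward of a pair depends on the types of its members, and the market need not be bipartite. We ask how much an online policy must lose relative to a planner who knows all arrivals and departures in advance. For exponential patience with arbitrary type-dependent rates we show that the answer is a factor of exactly~$2$. It is attained by fixing one price per type and greedily forming pairs whose reward exceeds the sum of the two prices. The best previous factor was~$8$, and a factor of~$2$ was known when the rates are equal, overall or on each side of a bipartite market. Our bound holds for all patience distributions that are new better than used. More generally, if all survival functions satisfy $S(a+t)\leq\kappa S(a)S(t)$, the optimal factor is exactly $2+\ln\kappa$, and it is attained by prices that grow with the time an agent has waited. The upper bounds compare prices to an ex-ante relaxation in which a matched agent remains available to later arrivals. The lower bounds hold for all online policies.
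\end{abstract}

\section{Introduction}

In the 1930s the Swedish engineer Conny Palm began to study an aspect of telephone traffic that the standard waiting-time formulas ignored: a caller who is kept waiting eventually hangs up \citep{Palm37}. Giving each caller a random and unobserved amount of patience has since become routine in the analysis of service systems. Measurements in call centers have shown that patience differs between classes of customers and need not be exponentially distributed \citep{Brown05}.

Impatience matters even more when customers wait for one another. A kidney exchange pairs patients who have incompatible donors, and a ride-pooling service pairs passengers with similar routes. The operator of such a market can form an available pair at once, or wait for a better one and risk that somebody leaves \citep{Akbarpour20}. An optimal decision depends on everyone who is currently waiting, so the number of states to be considered is exponential in the number of types.

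A much simpler approach is to decide once what an agent of each type is worth, and to form a pair whenever its reward exceeds the combined worth of its members. Such a rule is easy to run and to explain, but it takes no account of how crowded the market is. In this article we determine how much reward it can lose, and show that in the worst case no online policy loses less.

\subsection{Our Contribution}

We work in the model of \citet{Collina20} and \citet{Aouad22}, extended to general patience distributions. Agents of type~$i$ arrive at rate~$\lambda_i$, and each of them is willing to wait for time at least~$a$ with probability $S_i(a)$. Matching an agent of type~$i$ with a later agent of type~$j$ yields reward~$r_{ij}$. We write $\Ro$ for the reward per unit of time of an omniscient planner, $\Rd$ for that of the best online policy, and $R(p)$ for that of the greedy policy with prices~$p$. Our interest is in the gap between $\Ro$ and the other two quantities.

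\subsubsection{Results}

We determine the worst-case gap exactly. Figure~\ref{fig:results} compares our bounds to the best earlier ones known to us.

\begin{figure}[t]
\centering
\begin{tabular}{@{}llc@{}}
\toprule
& patience & worst case of $\Ro/\Rd$\\
\midrule
\textbf{this article} & exponential, arbitrary rates & $2$\\
& new better than used & $2$\\
& $S_i(a+t)\leq\kappa S_i(a)S_i(t)$ & $2+\ln\kappa$\\
\midrule
\textbf{prior work} & exponential, arbitrary rates & $[2,8]$\\
& exponential, equal rates & $2$\\
\bottomrule
\end{tabular}
\caption{Bounds for markets with arbitrary rewards. An interval shows a lower and an upper bound, and the other entries are exact.}
\label{fig:results}
\end{figure}

For exponential patience with arbitrary rates there are static prices~$v$, one number per type, such that $\Ro\leq 2R(v)$. \citet{Collina20} proved a bound of~$8$ for this setting. \citet{Arnosti25} obtained the optimal bound of~$2$ when all rates are equal, and when the market is bipartite and the rates are equal on each side, and left the general case open. Our result settles it. The proof only requires that an agent who has waited is no more patient than a fresh one. This property is known as \emph{new better than used} \citep{Barlow75}, and it holds for deterministic patience and for every distribution with increasing hazard rate. The prices are the unique fixed point of an explicit contraction.

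The property fails when a long wait is evidence of great patience, for instance when a type is a hidden mixture of patient and impatient agents. We measure the failure by a constant $\kappa\geq 1$ such that $S_i(a+t)\leq\kappa S_i(a)S_i(t)$ for all $i$, $a$ and $t$. We show that prices which increase with the time spent waiting achieve a gap of $2+\ln\kappa$, and that for every~$\kappa$ no online policy has a better guarantee.

Differences in patience between types thus cost nothing in the worst case, as long as the types can be observed. Differences that are hidden within a type do have a cost, and it is logarithmic in~$\kappa$.

\subsubsection{Techniques}

Our approach resembles the analysis by \citet{DFK16} of static prices for $k$ identical goods. They avoid the optimal dynamic policy by passing to an ex-ante relaxation, in which the supply constraint holds only in expectation. They then write the performance of a static price as the expectation of a capped count $\min\{X,k\}$ with $X$ binomial. This expectation is a Bernstein polynomial, and it inherits monotonicity and concavity from the cap.

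Our proof has two analogous steps. In our relaxation a matched agent remains available to later arrivals. The surplus that a newcomer obtains there is an integral of capped counts $\min\{X,1\}$, where $X$ is the number of agents who offer more than a given surplus. These counts are Poisson, so the Bernstein polynomial is replaced by its limit $1-e^{-\rho}$. As this function is concave, an additional agent is worth most when there is least competition. We define the share of an agent as its worth in a market that is empty when it arrives. The shares add up to exactly the value~$U$ of the relaxed surplus.

The main difficulty is that the set of agents left waiting by a policy has no usable distribution. \citet{Arnosti25} relate the probability that some agent from a set of types is waiting to the expected number of such agents, and it is here that they assume equal rates. We do not analyze the waiting set at all. Whenever the relaxation can serve a newcomer and the policy cannot, we charge the loss to the \emph{youngest} agent who could have served it. This agent has been matched, and no suitable agent who arrived after that match is present. The second event concerns only fresh Poisson arrivals, so the expected total charge to an agent is at most its share. If prices equal shares, the prices collected therefore pay for all lost surplus and the policy earns~$U$. The planner earns at most the prices plus the surplus, which is~$2U$.

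For general distributions the charge to an agent of age~$a$ can exceed its share by a factor of $\min\{\kappa,1/S_i(a)\}$. We raise its price by this factor, whose expectation at the end of the agent's stay is at most $1+\ln\kappa$. The lower bound uses the combination of a common low value and a rare high value, which \citeauthor{DFK16} also use for irregular distributions, together with many separated time scales.

\subsection{Related Work}

The closest work is that of \citet{Arnosti25}. Our policy with static prices is a greedy policy in their sense, since it fixes the acceptable pairs and their priorities in advance. We make no claim about the particular policy that they derive from a linear program. \citet{Aouad22} compare to $\Rd$ rather than $\Ro$ and obtain a factor of $4e/(e-1)\approx 6.33$ in polynomial time. Our factor of~$2$ applies to this weaker benchmark as well, although our bound on the running time is only pseudo-polynomial. \citet{Li23} study a discrete-time variant, and \citet{Ashlagi23} a variant with adversarial arrivals and fixed deadlines.

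The stationary prophet inequality problem of \citet{Kessel22} is the bipartite special case in which only one side waits. They showed that the gap is exactly~$2$ for a single type of good. Bounds for several types were given by them, by \citet{Patel24}, and by \citet{Amani25}. \citet{Cohen26} studies static prices in stationary markets with procurement costs and finite storage. That an uncertain horizon is harmless under an increasing hazard rate, but can be very costly without one, was shown for posted prices by \citet{HKS07} and \citet{Alijani20}.

Ex-ante relaxations were used by \citet{CHK07} and \citet{Alaei14}, among many others. For exponential patience our \emph{upper bound on $\Ro$} is not new in substance. It is the Lagrangian form of linear programs with Poisson subset constraints, as used by \citet{Huang21}, \citet{Amani25} and \citet{Arnosti25}. Setting a price equal to the expected surplus above it goes back to \citet{SamuelCahn84}, and systems of such equations were used for matchings by \citet{Gravin19} and for bundles by \citet{Correa22}. What we add is the definition of the shares, the charging argument, and the exact dependence on~$\kappa$.

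\section{Preliminaries}

There are $n$ types. Agents of type $i\in[n]$ arrive from time~$0$ onward according to a Poisson process of rate $\lambda_i>0$, independently across types, and we let $\Lambda=\sum_i\lambda_i$. Each agent~$b$ has an arrival time~$t_b$ and an independent \emph{patience} $T_b\geq 0$ whose distribution depends on its type. We write $T_i$ for a generic patience of type~$i$, assume that $\E[T_i]<\infty$, and let $S_i(a)=\P[T_i\geq a]$. Thus $S_i(0)=1$, and patience zero is allowed. For $\kappa\geq 1$ an instance is \emph{$\kappa$-NBU} if
\[
  S_i(a+t)\leq\kappa\,S_i(a)\,S_i(t)\qquad\text{for all $i\in[n]$ and $a,t\geq 0$.}
\]
For $\kappa=1$ we say that it is \emph{new better than used}, or NBU.

Agent~$b$ is \emph{present} during $[t_b,t_b+T_b]$, whether or not it has been matched, and is \emph{waiting} if it is present and unmatched. Its \emph{age} at time~$t$ is $t-t_b$. Two waiting agents can be matched for a reward of $r_{ij}\geq 0$, where $i$ is the type of the earlier and $j$ the type of the later arrival. The types may coincide, and incompatible pairs have reward zero. Let $\bar r=\max_{i,j}r_{ij}$.

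An \emph{online policy} knows the rates, distributions and rewards. It observes the type of each agent on arrival, and observes a departure only when it happens. We denote by $\Rd$ the supremum over online policies of the limit superior, as $H\to\infty$, of the expected reward in $[0,H]$ divided by~$H$. The \emph{omniscient planner} picks a matching of maximum reward among the agents who arrive in $[0,H]$, using only pairs that are present at a common time. We denote by $\Ro$ the limit superior of its expected reward divided by~$H$.

A \emph{price schedule} $p$ consists of a bounded non-decreasing function $p_i:\R_{\geq 0}\to\R_{\geq 0}$ for each type, where $p_i(a)$ is the price of an agent of type~$i$ and age~$a$. It is \emph{static} if all these functions are constant, and we then identify it with a vector $v\in\R_{\geq 0}^n$. The \emph{surplus} that an agent of type~$i$ and age~$a$ offers to a newcomer of type~$j$ is
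\[
  s_{ij}(a)=\max\{r_{ij}-p_i(a)-p_j(0),\,0\},
\]
which is non-increasing in~$a$. The \emph{greedy policy with prices~$p$} matches each newcomer to a waiting agent who offers the largest surplus, provided this surplus is positive, with ties broken in favor of the earliest arrival. Otherwise the newcomer waits. Let $R(p)$ be the limit inferior of its expected reward in $[0,H]$ divided by~$H$, so that
\[
  R(p)\leq\Rd\leq\Ro .
\]

We use two standard facts about Poisson processes \citep[see][]{Bremaud81}. The \emph{compensation formula} says that for a non-negative predictable process~$\phi$, the expected sum of $\phi(t)$ over the arrival times~$t$ of type~$j$ equals $\lambda_j\int\E[\phi(t)]\dd t$. The \emph{strong Markov property} says that the arrivals after a finite stopping time, together with their types and patience values, form a copy of the arrival process that is independent of the past.

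\section{An Ex-Ante Relaxation}
\label{sec:ex-ante}

Suppose that a newcomer may be paired with any agent who is present, and that each agent has to be used at most once only in expectation, given its type and patience. Prices serve as Lagrange multipliers for this constraint. Once they are fixed, each newcomer simply takes the largest surplus on offer. We will only need the resulting bound, which we now derive directly.

Fix a price schedule~$p$. For $j\in[n]$ and $\theta\geq 0$, call an agent of type~$i$ and age~$a$ \emph{$(j,\theta)$-eligible} if it is present and $s_{ij}(a)>\theta$. Let $X_{j\theta}(t)$ be the number of agents who arrived before~$t$ and are $(j,\theta)$-eligible at time~$t$. This number does not depend on any matching decision, and it is Poisson with mean
\[
  \rho_{j\theta}(t)=\sum_{i\in[n]}\lambda_i\int_0^t S_i(a)\,\one[s_{ij}(a)>\theta]\dd a .
\]
The largest surplus offered to a newcomer of type~$j$ at time~$t$ by an agent who is present, or zero if there is no such agent, is
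\begin{equation}\label{eq:cap}
  M_j(t)=\int_0^\infty\min\{X_{j\theta}(t),1\}\dd\theta .
\end{equation}
The relaxation therefore collects surplus at the expected rate
\[
  U(p,t)=\sum_{j\in[n]}\lambda_j\E[M_j(t)]
  =\sum_{j\in[n]}\lambda_j\int_0^\infty\bigl(1-e^{-\rho_{j\theta}(t)}\bigr)\dd\theta .
\]
This rate is non-decreasing in~$t$ and at most $\Lambda\bar r$. We denote its limit by $U(p)$.

\begin{lemma}\label{lem:relax}
For every price schedule~$p$,
\[
  \Ro\leq\sum_{i\in[n]}\lambda_i\E[p_i(T_i)]+U(p).
\]
\end{lemma}

\begin{proof}
Suppose the planner matches agent~$b$ of type~$i$ to a later agent~$b'$ of type~$j$. Then $b$ is present at time $t_{b'}$, at some age $a\leq T_b$. Since prices are non-decreasing,
\[
  r_{ij}\leq p_i(a)+p_j(0)+s_{ij}(a)\leq p_i(T_b)+p_j(T_{b'})+M_j(t_{b'}).
\]
Sum over all pairs, and note that each agent belongs to at most one of them. By the compensation formula the planner's expected reward is at most $H\sum_i\lambda_i\E[p_i(T_i)]+\int_0^H U(p,t)\dd t$. The claim follows after dividing by~$H$.
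\end{proof}

Next we divide $U(p)$ among the agents. Suppose that each unit of surplus in~\eqref{eq:cap} is credited to the youngest eligible agent. An eligible agent of age~$t$ is the youngest with probability $e^{-\rho_{j\theta}(t)}$, so we define the \emph{share} of an agent of type~$i$ as
\begin{equation}\label{eq:share}
  \Psi_i(p)=\sum_{j\in[n]}\lambda_j\int_0^\infty\!\!\int_0^\infty S_i(t)\,\one[s_{ij}(t)>\theta]\,e^{-\rho_{j\theta}(t)}\dd t\dd\theta .
\end{equation}
Since $e^{-\rho_{j\theta}(t)}=\P[M_j(t)\leq\theta]$, integrating over~$\theta$ first gives
\begin{equation}\label{eq:share2}
  \Psi_i(p)=\sum_{j\in[n]}\lambda_j\int_0^\infty S_i(t)\,\E\bigl[\max\{s_{ij}(t)-M_j(t),0\}\bigr]\dd t .
\end{equation}
The share is thus the surplus that an agent adds to the relaxation when it enters an empty market.

\begin{lemma}\label{lem:split}
For every price schedule~$p$, $\sum_{i\in[n]}\lambda_i\Psi_i(p)=U(p)$.
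\end{lemma}

\begin{proof}
The function $\rho_{j\theta}$ is absolutely continuous, vanishes at~$0$, and has derivative $\sum_i\lambda_iS_i(t)\one[s_{ij}(t)>\theta]$ almost everywhere. By~\eqref{eq:share},
\[
  \sum_{i}\lambda_i\Psi_i(p)
  =\sum_j\lambda_j\int_0^\infty\!\!\int_0^\infty\rho'_{j\theta}(t)\,e^{-\rho_{j\theta}(t)}\dd t\dd\theta
  =\sum_j\lambda_j\int_0^\infty\bigl(1-e^{-\rho_{j\theta}(\infty)}\bigr)\dd\theta ,
\]
which is $U(p)$ by monotone convergence.
\end{proof}

\begin{example}[A single type with exponential patience]
Let $n=1$, $\lambda_1=r_{11}=1$ and $S_1(a)=e^{-a}$. A static price $v<1/2$ has $U(v)=\Psi_1(v)=(1-2v)(1-1/e)$, and price and share coincide for $v\approx 0.279$. Lemma~\ref{lem:relax} then gives $\Ro\leq 2v<0.56$. Under the greedy policy at most one agent waits. A waiting agent appears at rate~$1$ and disappears at rate~$2$, so $R(v)=1/3$. In particular $R(v)\geq U(v)$, and we will see that this holds in general when prices equal shares.
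\end{example}

\section{Distributions That Are New Better Than Used}
\label{sec:nbu}

We begin with NBU instances, for which static prices suffice.

\begin{theorem}\label{thm:nbu}
For every NBU instance there are static prices $v\in\R_{\geq 0}^n$ such that
\[
  \Ro\leq 2R(v).
\]
\end{theorem}

Exponential survival functions satisfy $S_i(a+t)=S_i(a)S_i(t)$, which gives the result for the model of \citet{Collina20}.

\begin{corollary}\label{cor:exp}
If $S_i(a)=e^{-\mu_ia}$ for arbitrary rates $\mu_1,\dots,\mu_n>0$, then some greedy policy with static prices earns at least half of the reward of the omniscient planner.
\end{corollary}

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:nbu}}

The central lemma says that the greedy policy earns the entire surplus of the relaxation, provided that prices cover shares. We state it in a form that will also serve in Section~\ref{sec:general}. For NBU instances one can take $m_i\equiv 1$.

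\begin{lemma}\label{lem:charge}
Let $p$ be a price schedule, $\epsilon\geq 0$, and $m_1,\dots,m_n:\R_{\geq 0}\to\R_{\geq 0}$. Suppose that for all $i\in[n]$ and $a,t\geq 0$,
\[
  S_i(a+t)\leq m_i(a)S_i(a)S_i(t)\qquad\text{and}\qquad m_i(a)\Psi_i(p)\leq p_i(a)+\epsilon .
\]
Then $R(p)\geq U(p)-\Lambda\epsilon$.
\end{lemma}

\begin{proof}
Run the greedy policy and fix a horizon~$H$. Let $\sigma_b\in[t_b,\infty]$ be the time at which agent~$b$ is matched, and let $\pi_b$ be its price at that time. The reward of each pair formed is exactly the sum of its two prices and its surplus. Let $Y_{j\theta}(t)$ be the number of agents counted by $X_{j\theta}(t)$ who were not matched before~$t$. As in~\eqref{eq:cap}, a newcomer of type~$j$ at time~$t$ receives surplus $\int_0^\infty\min\{Y_{j\theta}(t),1\}\dd\theta$. By the compensation formula the expected reward in $[0,H]$ is
\begin{equation}\label{eq:reward}
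  \E\Bigl[\sum_{b:\,\sigma_b\leq H}\pi_b\Bigr]
  +\sum_j\lambda_j\int_0^\infty\!\!\int_0^H\E\bigl[\min\{Y_{j\theta}(t),1\}\bigr]\dd t\dd\theta .
\end{equation}

\emph{Charging the lost surplus.} Let $A_{bj\theta}(t)$ be the event that
\begin{itemize}
\item $\sigma_b<t$,
\item $b$ is $(j,\theta)$-eligible at time~$t$, and
\item no agent who arrives in $(\sigma_b,t)$ is $(j,\theta)$-eligible at time~$t$.
\end{itemize}
We claim that
\begin{equation}\label{eq:pathwise}
  \min\{X_{j\theta}(t),1\}-\min\{Y_{j\theta}(t),1\}\leq\sum_b\one[A_{bj\theta}(t)] .
\end{equation}
The left-hand side is zero unless $X_{j\theta}(t)\geq 1$ and $Y_{j\theta}(t)=0$, and in that case it is one. Let $b$ then be the youngest agent counted by $X_{j\theta}(t)$. It was matched before~$t$ because $Y_{j\theta}(t)=0$. No agent who arrived in $(t_b,t)$ is eligible, and $\sigma_b\geq t_b$. Hence $A_{bj\theta}(t)$ occurs, which proves~\eqref{eq:pathwise}.

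Define the total charge to~$b$ as
\[
  C_b=\sum_j\lambda_j\int_0^\infty\!\!\int_0^H\one[A_{bj\theta}(t)]\dd t\dd\theta .
\]
By~\eqref{eq:pathwise}, the expected reward~\eqref{eq:reward} is at least
\begin{equation}\label{eq:reward2}
  \int_0^H U(p,t)\dd t+\E\Bigl[\sum_{b:\,\sigma_b\leq H}\pi_b\Bigr]-\sum_b\E[C_b].
\end{equation}

\emph{Bounding the charge to one agent.} Number the agents in order of arrival, fix a number~$b$, and let $i$ be the random type of this agent. Consider a second run of the policy in which $T_b$ is replaced by~$\infty$ and everything else is unchanged. Let $\sigma$ be the time at which $b$ is matched in this run, and let $\alpha=\sigma-t_b$. The two runs agree up to and including time $t_b+T_b$. Thus $b$ is matched in the original run if and only if $T_b\geq\alpha$, and in that case $\sigma_b=\sigma$.

Let $\mathcal G_t$ record all arrivals up to time~$t$, with their types and all of their patience values except~$T_b$. Then $\sigma$ is a stopping time for this filtration. Condition on $\mathcal G_\sigma$ and assume that $\sigma\leq H$, since otherwise $C_b=0$. Under this conditioning $T_b$ still has survival function~$S_i$. By the strong Markov property the arrivals after~$\sigma$ form a fresh copy of the arrival process, and they are independent of~$T_b$.

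For $t>0$, the event $A_{bj\theta}(\sigma+t)$ requires that $T_b\geq\alpha+t$, that $s_{ij}(\alpha+t)>\theta$, and that none of the fresh arrivals is eligible after time~$t$ has passed. Its conditional probability is therefore
\[
  S_i(\alpha+t)\,\one[s_{ij}(\alpha+t)>\theta]\,e^{-\rho_{j\theta}(t)}
  \leq m_i(\alpha)S_i(\alpha)\cdot S_i(t)\,\one[s_{ij}(t)>\theta]\,e^{-\rho_{j\theta}(t)},
\]
where we have used the first assumption and that $s_{ij}$ is non-increasing. Now integrate over all $t>0$ and $\theta\geq 0$, and sum over~$j$ with weights~$\lambda_j$. By~\eqref{eq:share} and the second assumption,
\[
  \E[C_b\mid\mathcal G_\sigma]\leq S_i(\alpha)\,m_i(\alpha)\Psi_i(p)\leq S_i(\alpha)\bigl(p_i(\alpha)+\epsilon\bigr).
\]
As $S_i(\alpha)$ is the conditional probability that $b$ is matched in the original run, it follows that
\[
  \E[C_b]\leq\E\bigl[\one[\sigma_b\leq H](\pi_b+\epsilon)\bigr].
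\]

We sum this inequality over~$b$ and use that $\Lambda H$ agents are expected to arrive by time~$H$. The prices then cancel in~\eqref{eq:reward2}, so the expected reward is at least $\int_0^HU(p,t)\dd t-\Lambda H\epsilon$. Dividing by~$H$ and letting $H\to\infty$ completes the proof.
\end{proof}

It remains to find prices that equal their own shares. Let $D=\Lambda\max_i\E[T_i]$, which bounds the expected number of arrivals during the stay of one agent.

\begin{lemma}\label{lem:contraction}
There is a unique $v\in\R_{\geq 0}^n$ with $v=\Psi(v)$. Moreover, the sequence given by $v^0=0$ and $v^{k+1}=(Dv^k+\Psi(v^k))/(D+1)$ satisfies
\[
  \|v^k-\Psi(v^k)\|_\infty\leq D\bar r\Bigl(\frac{D}{D+1}\Bigr)^{k}.
\]
\end{lemma}

The reason is that a share reacts at least as strongly to the agent's own price as to the prices of its partners and competitors combined. The proof is in Appendix~\ref{app:contraction}.

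\subsection{Proof of Theorem~\ref{thm:nbu}}

\begin{proof}
Let $v\in\R_{\geq 0}^n$ satisfy $\|v-\Psi(v)\|_\infty\leq\epsilon$. By Lemmas~\ref{lem:relax} and~\ref{lem:split},
\[
  \Ro\leq\sum_i\lambda_iv_i+U(v)\leq 2U(v)+\Lambda\epsilon .
\]
Since the instance is NBU, Lemma~\ref{lem:charge} applies with $m_i\equiv 1$ and yields $R(v)\geq U(v)-\Lambda\epsilon$. Hence
\begin{equation}\label{eq:approx}
  \Ro\leq 2R(v)+3\Lambda\epsilon .
\end{equation}
By Lemma~\ref{lem:contraction} there is such a vector~$v$ for $\epsilon=0$.
\end{proof}

Lemma~\ref{lem:contraction} also shows that~\eqref{eq:approx} is reached for any $\epsilon>0$ after $O((D+1)\log(2+D\bar r/\epsilon))$ evaluations of~$\Psi$. For static prices the inner integral in~\eqref{eq:share} is a step function of~$\theta$ with at most $n$ steps, so each evaluation consists of $O(n^3)$ one-dimensional integrals.

\subsection{A Matching Lower Bound}

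The factor of~$2$ is known to be optimal. \citet{Kessel22} showed this for a single type of good and buyers who do not wait, and \citet{Arnosti25} for exponential patience with equal rates. In the first of these settings a good can be sold at once for a small reward, or kept for a rare buyer with a large one. The two options have the same expected value, and only the planner can profit from both. We record the result for completeness. It is the case $\kappa=1$ of the construction in Appendix~\ref{app:lower}.

\begin{theorem}[\citealp{Kessel22}]\label{thm:nbu-lower}
For every $\delta>0$ there is an instance in which each patience is exponential or zero and $\Ro/\Rd\geq 2-\delta$.
\end{theorem}

\section{General Distributions}
\label{sec:general}

We now allow agents who have waited to be more patient than fresh ones. Removing such an agent can destroy more surplus than its share, so its price has to rise as it waits.

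\begin{theorem}\label{thm:general}
For every $\kappa\geq 1$ and every $\kappa$-NBU instance there is a price schedule~$p$ such that
\[
  \Ro\leq(2+\ln\kappa)\,R(p).
\]
\end{theorem}

Multiplying every share by~$\kappa$ would satisfy the assumptions of Lemma~\ref{lem:charge}, but would only give a factor of $1+\kappa$. The improvement comes from the fact that an agent needs a high price only after it has outlasted most agents of its type.

\subsection{Prerequisites for the Proof of Theorem~\ref{thm:general}}

For a $\kappa$-NBU instance let
\[
  m_i(a)=\min\Bigl\{\kappa,\frac{1}{S_i(a)}\Bigr\},
\]
where $1/0=\infty$. This function is non-decreasing and bounded, and $m_i(0)=1$.

\begin{lemma}\label{lem:multiplier}
For all $i\in[n]$ and $a,t\geq 0$,
\[
  S_i(a+t)\leq m_i(a)S_i(a)S_i(t)\qquad\text{and}\qquad\E[m_i(T_i)]\leq 1+\ln\kappa .
\]
\end{lemma}

\begin{proof}
The first inequality is trivial if $S_i(a)=0$. Otherwise it combines $S_i(a+t)\leq S_i(t)$ with the $\kappa$-NBU property.

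For the second, let $z\geq 1$ and $I=\{a\geq 0: S_i(a)<1/z\}$. This set is an interval that is unbounded above, so $\P[T_i\in I]=\sup_{a\in I}S_i(a)\leq 1/z$. Thus $\P[m_i(T_i)>z]\leq 1/z$, and
\[
  \E[m_i(T_i)]=1+\int_1^\kappa\P[m_i(T_i)>z]\dd z\leq 1+\ln\kappa . \qedhere
\]
\end{proof}

For $v\in\R_{\geq 0}^n$ let $p^v$ be the price schedule with $p^v_i(a)=m_i(a)v_i$.

\begin{lemma}\label{lem:brouwer}
There exists $v\in\R_{\geq 0}^n$ such that $v=\Psi(p^v)$.
\end{lemma}

The proof, in Appendix~\ref{app:brouwer}, uses Brouwer's theorem. For $\kappa>1$ we do not claim that the fixed point is unique or that it can be found efficiently.

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Take $v$ from Lemma~\ref{lem:brouwer} and let $p=p^v$. Then $p_i(a)=m_i(a)\Psi_i(p)$. Together with the first part of Lemma~\ref{lem:multiplier}, this shows that Lemma~\ref{lem:charge} applies with $\epsilon=0$. Hence $R(p)\geq U(p)$.

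By Lemma~\ref{lem:relax}, the second part of Lemma~\ref{lem:multiplier}, and Lemma~\ref{lem:split},
\[
  \Ro\leq\sum_i\lambda_i\Psi_i(p)\,\E[m_i(T_i)]+U(p)\leq(1+\ln\kappa)\,U(p)+U(p).
\]
The two inequalities prove the theorem.
\end{proof}

\subsection{A Matching Lower Bound}

The proof indicates what a tight instance must look like. An agent who has outlasted all but a fraction~$u$ of its type should have access to a reward of about $\min\{\kappa,1/u\}$, so that an online policy gains nothing by waiting. The planner matches the agent just before it leaves and earns $1+\ln\kappa$ on average. A rare partner with a very high reward supplies one more unit. In Appendix~\ref{app:lower} we realize this with a mixture of exponential distributions.

\begin{theorem}\label{thm:lower}
For every $\kappa\geq 1$ and $\delta>0$ there is a $\kappa$-NBU instance such that
\[
  \frac{\Ro}{\Rd}\geq 2+\ln\kappa-\delta .
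\]
\end{theorem}

In particular, no finite bound holds for all patience distributions at once.

\appendix

\section{Auxiliary Lemmas for Section~\ref{sec:nbu}}

\subsection{Proof of Lemma~\ref{lem:contraction}}
\label{app:contraction}

\begin{proof}
Let $P(t)$ be the random set of types of the agents who arrived before~$t$ and are present at~$t$. It does not depend on the prices. For $v\in\R_{\geq 0}^n$ let
\[
  c_{jt}(v)=\max\bigl(\{v_j\}\cup\{r_{\ell j}-v_\ell:\ell\in P(t)\}\bigr).
\]
For static prices~$v$ we have $M_j(t)=c_{jt}(v)-v_j\geq 0$, and thus
\[
  \max\{s_{ij}(t)-M_j(t),0\}=\max\{r_{ij}-v_i-c_{jt}(v),0\}=\max\{v_i,\,r_{ij}-c_{jt}(v)\}-v_i .
\]
Let $D_i=\sum_j\lambda_j\int_0^\infty S_i(t)\dd t=\Lambda\E[T_i]$, so that $D_i\leq D$. Define $\Gamma(v)=(Dv+\Psi(v))/(D+1)$, which maps $\R_{\geq 0}^n$ to itself. By~\eqref{eq:share2},
\[
  (D+1)\,\Gamma_i(v)=(D-D_i)\,v_i+\sum_j\lambda_j\int_0^\infty S_i(t)\,\E\bigl[\max\{v_i,\,r_{ij}-c_{jt}(v)\}\bigr]\dd t .
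\]
A maximum of functions that are $1$-Lipschitz in the maximum norm is again $1$-Lipschitz. This applies to $c_{jt}$ and then to the expression inside the expectation. The right-hand side therefore has Lipschitz constant at most $(D-D_i)+D_i=D$, and $\Gamma$ is a contraction with factor $D/(D+1)$.

By Banach's theorem $\Gamma$ has a unique fixed point, and $\Gamma$ and $\Psi$ have the same fixed points. Finally, $\Psi(v^k)-v^k=(D+1)(v^{k+1}-v^k)$. The norm of this vector shrinks by a factor of at least $(D+1)/D$ in each step, and for $k=0$ it is $\|\Psi(0)\|_\infty\leq D\bar r$.
\end{proof}

\section{Auxiliary Lemmas for Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:brouwer}}
\label{app:brouwer}

\begin{proof}
By~\eqref{eq:share2}, $0\leq\Psi_i(p^v)\leq D\bar r$ for all~$v$. If $v$ changes by at most~$\eta$ in each coordinate, then each surplus $s_{ij}(a)$ changes by at most $(\kappa+1)\eta$. The same holds for $M_j(t)$, which is a maximum of surpluses over a set of agents that does not depend on~$v$. By~\eqref{eq:share2} again, each share changes by at most $2(\kappa+1)D\eta$. Thus $v\mapsto\Psi(p^v)$ is a continuous map from $[0,D\bar r]^n$ to itself, and it has a fixed point by Brouwer's theorem.
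\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

\begin{proof}
Fix an integer $K\geq 1$ and numbers $L>1$ and $\lambda>0$. Let $q=\kappa^{-1/K}$, let $w_k=q^k(1-q)$ for $0\leq k<K$, and let $w_K=q^K=1/\kappa$. Note that $w_k+\dots+w_K=q^k$.

\emph{The instance.} Agents of one type, which we call goods, arrive at rate~$\lambda$. With probability~$w_k$ a good belongs to the hidden class~$k$, and its patience is then exponential with mean~$L^k$. Its survival function is thus
\[
  S(t)=\sum_{k=0}^Kw_ke^{-t/L^k}.
\]
All other agents are buyers and have patience zero. For $0\leq k\leq K$, buyers of type~$k$ arrive at rate $L^{1/2-k}$ and yield reward $q^{-k}$ when matched to a good. In addition, rare buyers arrive at rate $L^{-K-1}$ and yield reward $\kappa L$ when matched to a good. All other rewards are zero.

The instance is $\kappa$-NBU. For buyers this is immediate, and for goods
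\[
  S(a+t)\leq S(a)\,e^{-t/L^K}\leq\kappa S(a)S(t).
\]
If $\kappa=1$, all goods are in class~$K$ and have exponential patience.

\emph{The planner.} Let $W$ be the largest reward of a buyer who arrives while a given good is present, or zero if there is none. A good of class~$k$ meets a buyer of type~$k$ with probability $\sqrt L/(1+\sqrt L)$. A good of class~$K$ meets a rare buyer with probability $1/(1+L)$, and this raises $W$ to $\kappa L$, which is $\kappa L-\kappa$ more than the reward of type~$K$. Hence
\begin{equation}\label{eq:W}
  \E[W]\geq\frac{\sqrt L}{1+\sqrt L}\sum_{k=0}^Kw_kq^{-k}+w_K\frac{\kappa L-\kappa}{1+L}
  =\frac{\sqrt L}{1+\sqrt L}\bigl(K(1-q)+1\bigr)+\frac{L-1}{L+1}.
\end{equation}

Let $h>0$. The planner can match each good that arrives in $[0,H-h]$ to the best buyer who arrives within time~$h$, while the good is present, and before the next good. No buyer is used twice in this way. With probability $e^{-\lambda h}$, independently of the buyers and of the patience of the good, no further good arrives within time~$h$. Thus $\Ro\geq\lambda e^{-\lambda h}\E[W_h]$, where $W_h$ is defined like~$W$ but only counts buyers who arrive within time~$h$. Letting first $\lambda\to 0$ and then $h\to\infty$ gives
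\begin{equation}\label{eq:planner}
  \liminf_{\lambda\to 0}\Ro/\lambda\geq\E[W].
\end{equation}

\emph{Online policies.} Fix an online policy and a good~$b$, and condition on the history up to~$t_b$. Consider the run in which $b$ never leaves. Let $\tau\in[0,\infty]$ be the age at which $b$ is matched in this run and let $Q$ be the reward, with $Q=0$ if $\tau=\infty$. The policy cannot tell this run from the true one before $b$ leaves, and $T_b$ is independent of $(\tau,Q)$. The expected reward obtained from~$b$ is therefore $\E[Q\,S(\tau)]$. A positive reward can be earned only at the arrival of a buyer, and we treat rare and other buyers separately.

The contribution of rare buyers is at most the expected sum of $\kappa L\,S(t)$ over all their arrivals at ages $t\leq\tau$. Since $\tau$ is a stopping time, the compensation formula shows that this is
\begin{equation}\label{eq:rare}
  \E\Bigl[\kappa L^{-K}\int_0^\tau S(t)\dd t\Bigr]\leq\E\bigl[1-e^{-\tau/L^K}\bigr]+\frac{\kappa}{L}.
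\end{equation}
Here the first term on the right comes from class~$K$. The second bounds the remaining classes, whose mean patience is at most $L^{K-1}$.

For the other buyers note that $S(t)\leq e^{-t/L^K}$. Separating the classes below~$k$ from the rest also shows that, for $1\leq k\leq K$,
\[
  q^{-k}S(t)\leq e^{-t/L^K}+\kappa\,e^{-t/L^{k-1}} .
\]
If $b$ is matched to a buyer who is not rare, then $Q\,S(\tau)\leq e^{-\tau/L^K}+Z$. Here $Z$ is the sum of $\kappa e^{-t/L^{k-1}}$ over all $k\in\{1,\dots,K\}$ and all ages~$t$ at which a buyer of type~$k$ arrives. Its expectation is
\[
  \E[Z]=\sum_{k=1}^KL^{1/2-k}\cdot\kappa L^{k-1}=\frac{K\kappa}{\sqrt L}.
\]
When we add this contribution to~\eqref{eq:rare}, the terms involving~$\tau$ cancel. Each good thus yields at most $1+\kappa/L+K\kappa/\sqrt L$ in expectation, and for every $\lambda>0$,
\begin{equation}\label{eq:online}
  \Rd/\lambda\leq 1+\frac{\kappa}{L}+\frac{K\kappa}{\sqrt L}.
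\end{equation}

By~\eqref{eq:W}, \eqref{eq:planner} and~\eqref{eq:online}, taking $L$ large and then $\lambda$ small makes $\Ro/\Rd$ at least $2+K(1-\kappa^{-1/K})-\delta/2$. Since $K(1-\kappa^{-1/K})\to\ln\kappa$ as $K\to\infty$, the theorem follows for large enough~$K$.
\end{proof}

\end{document}
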